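\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\dd{\,\mathrm{d}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Hitting probability of a distant set in critical branching random walk with stable branching and long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cR$ be the set of sites visited by a critical branching random walk on $\Z^d$. Suppose that the offspring law is attracted to a stable law of index $\alpha\in(1,2]$, and that the step law either has light tails or decays like $|x|^{-d-\gamma}$ with $\gamma\neq2$. In every dimension we find the exact asymptotic behavior of the probability that $\cR$ meets a distant translate of a finite set. There are two critical dimensions, $d_+=(\gamma\wedge2)\alpha/(\alpha-1)$ and $d_-=d_+-\gamma$. When the branching mechanism is asymptotic to a power, the probability is of order $|x|^{(\gamma\wedge2)-d}$ above $d_+$, of order $|x|^{-(\gamma\wedge 2)/(\alpha-1)}$ between $d_-$ and $d_+$, and of order $|x|^{-(d+\gamma)/\alpha}$ below $d_-$. The critical dimensions themselves are also treated. This extends theorems of Le Gall and Lin and of Zhu for finite variance and light-tailed steps, and complements the high-dimensional result of Aurillard for stable branching.
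\end{abstract}

\medskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60J80; 60G50; 60G52

\medskip
\noindent\textbf{Keywords and Phrases}: Critical branching random walk, hitting probability, critical dimension, long-range walk, Feynman-Kac representation.

\section{Introduction and notation}

\subsection{Introduction}

Fix a probability distribution $\{p_k:k\ge0\}$ and a probability distribution $\theta$ on $\Z^d$, and place one particle at the origin. Each particle has $k$ children with probability $p_k$, and each child is displaced from its parent by an independent step of law $\theta$. We work in the critical case
\[
\sum_{k=0}^\infty kp_k=1,\qquad p_1<1 .
\]
The population then dies out, so the set $\cR$ of visited sites is finite. For a finite non-empty set $K\subset\Z^d$, put
\[
u(x):=\P(x\in\cR+K).
\]
This is the probability that some particle visits $x-K$. The problem is to find how $u(x)$ decays as $|x|\to\infty$.

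Suppose first that the offspring law has finite variance $\sigma^2$, and that $\theta$ is centered with light tails and covariance matrix $Q$. Write $|x|_Q^2=x\cdot Q^{-1}x$. Le Gall and Lin \cite{LL15} for $d\le3$, and Zhu \cite{Zhu1,Zhu3} for $d\ge4$, proved that for $K=\{0\}$,
\begin{equation}\label{classical}
u(x)\sim\frac{2(4-d)}{\sigma^2|x|_Q^2}\ \ (d\le3),\qquad
u(x)\sim\frac{2}{\sigma^2|x|_Q^2\log|x|}\ \ (d=4),\qquad
u(x)\sim\frac{C}{|x|_Q^{d-2}}\ \ (d\ge5).
\end{equation}
These estimates are the starting point of the theory of branching capacity. Chen and Lin \cite{CL} describe the number of visits conditionally on a hit.

Less is known under heavy tails. For an offspring law attracted to an $\alpha$-stable law, \cite{LL16} showed that the range of a large tree grows linearly when $d>2\alpha/(\alpha-1)$, and asked whether this threshold is sharp. Aurillard \cite{Aur} took up that question. In the transient regime he also constructed a branching capacity and related it to the probability of reaching a distant set. To our knowledge, the asymptotic behavior of $u$ has remained open for stable branching in the lower dimensions, and for steps of infinite variance in all dimensions.

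The maximal displacement is better understood. Its tail was found by Lalley and Shao \cite{LS15,LS16} for light-tailed and for symmetric stable motions. Hou, Jiang, Ren and Song \cite{HJRS} treated stable branching, with a motion having a moment of order greater than $2\alpha/(\alpha-1)$. For a version in $\R^d$, see Hou and Zhu \cite{HZ}.

\subsection{Main result}

We determine the behavior of $u$ when the branching, the steps, or both are heavy-tailed. Define
\[
\psi(s):=\sum_{k=0}^\infty p_k(1-s)^k-(1-s),\qquad s\in[0,1].
\]
Our assumption on the branching is
\begin{equation}\label{H1}
\psi\text{ is regularly varying at $0$ with index }\alpha\in(1,2].
\end{equation}
This says that $\{p_k\}$ is in the domain of attraction of an $\alpha$-stable law; see \cite[Chapter 8]{BGT}. For finite variance, $\psi(s)\sim\sigma^2s^2/2$. We extend $\psi$ by $\psi(s)=p_0s^\alpha$ for $s>1$. Then $\psi(s)$ and $\psi(s)/s$ are increasing bijections of $(0,\infty)$.

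We assume that the walk with step law $\theta$ is irreducible, and that
\begin{equation}\label{H2}
\theta(x)=J(x)+o(|x|^{-d-\gamma}),\qquad J(x):=a(x/|x|)\,|x|^{-d-\gamma},
\end{equation}
where $\gamma\in(0,\infty)\setminus\{2\}$ and $a$ is a continuous function on the unit sphere $S$. We take $\theta$ centered if $\gamma>1$ and symmetric if $\gamma=1$. Set
\[
\nu:=\gamma\wedge2,\qquad b:=\frac{\nu}{\alpha-1},\qquad d_+:=b+\nu=\alpha b,\qquad d_-:=d_+-\gamma .
\]
We require that
\begin{equation}\label{H3}
\text{either $a>0$ on $S$,}\qquad\text{or $a\equiv0$, $\gamma>2$ and $d>d_-$.}
\end{equation}
The second alternative covers light tails, for instance all centered steps of finite range.

For $\gamma>2$ let $\cL:=\frac12\sum_{i,j}Q_{ij}\partial_i\partial_j$. For $\gamma<2$ let
\[
\cL\zeta(z):=\int_{\R^d}\left(\zeta(z-y)-\zeta(z)+1_{\{\gamma>1\}}\,y\cdot\nabla\zeta(z)\right)J(y)\dd y,
\]
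with a principal value if $\gamma=1$. The adjoint $\cL^*$ generates a strictly $\nu$-stable process, whose density at time $t$ we denote by $q_t$. For $d>\nu$, its Green function $g:=\int_0^\infty q_t\dd t$ is positive and continuous on $\R^d\setminus\{0\}$, is homogeneous of degree $\nu-d$, and satisfies $\cL g=-\delta_0$.

For $\Lambda\ge0$, consider the equation
\begin{equation}\label{PDE}
\cL\phi+\Lambda J=\phi^\alpha\qquad\text{in }\R^d\setminus\{0\},
\end{equation}
in the sense of distributions. By Lemma \ref{unique}, it has at most one positive continuous solution that is homogeneous of degree $-b$. We call this solution $\Phi_\Lambda$. Its existence, in the cases where it appears below, is part of the theorem.

Define $v(r)$ and $\lambda(r)$ by
\[
\frac{\psi(v(r))}{v(r)}=r^{-\nu},\qquad\lambda(r):=\frac{r^{-d-\gamma}}{\psi(v(r))}.
\]
Finally, let $I_+:=\int_Sg^\alpha$ and $I_-:=\int_Sa^{1/\alpha}$, with the counting measure on $S$ if $d=1$. For $d\ge d_+$ and $d\le d_-$ respectively, let $A$ and $B$ solve
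\begin{equation}\label{ODE}
A'(r)=-I_+r^{d-1}\psi\left(A(r)r^{\nu-d}\right),\qquad
B'(r)=I_-r^{d-1}\psi^{-1}\left(B(r)r^{-d-\gamma}\right)
\end{equation}
on $[1,\infty)$, with $A(1)=B(1)=1$.

\begin{thrm}\label{thm1}
Assume \eqref{H1}--\eqref{H3}, and put $M_K:=\E\,\#(\cR+K)$. The following hold as $r=|x|\to\infty$.
\begin{enumerate}
\item[\rm(i)] Let $d\ge d_+$. If
\begin{equation}\label{test1}
\int_1^\infty s^{d-1}\psi(s^{\nu-d})\dd s<\infty,
\end{equation}
in particular if $d>d_+$, then $u(x)\sim C_K\,g(x)$ for some $C_K\in(0,\infty)$. Otherwise $u(x)\sim A(r)g(x)$.
\item[\rm(ii)] Let $d_-<d<d_+$. Then $u(x)\sim v(r)\Phi_0(x/r)$.
\item[\rm(iii)] Let $d<d_-$, or let $d=d_-$ and $\gamma<2$. If
\begin{equation}\label{test2}
\int_1^\infty s^{d-1}\psi^{-1}(s^{-d-\gamma})\dd s<\infty,
\end{equation}
in particular if $d<d_-$, then $M_K<\infty$ and $\psi(u(x))\sim M_K\,\theta(x)$. Otherwise $\psi(u(x))\sim B(r)\theta(x)$.
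\item[\rm(iv)] Let $d=d_-$ and $\gamma>2$. Then $M_K<\infty$. Along any sequence on which $\lambda(r)$ has a limit $\lambda\in[0,\infty]$, we have $u(x)\sim v(r)\Phi_{\lambda M_K}(x/r)$ if $\lambda<\infty$, and $\psi(u(x))\sim M_K\,\theta(x)$ if $\lambda=\infty$.
\end{enumerate}
\end{thrm}

Suppose that $\psi(s)\sim\kappa s^\alpha$, as is assumed in \cite{HJRS} and as holds for finite variance. Integrating \eqref{ODE}, we can write the theorem as
\[
u(x)\sim\begin{cases}
C_K\,g(x), & d>d_+,\\[2pt]
\left((\alpha-1)\kappa I_+\log|x|\right)^{-1/(\alpha-1)}g(x), & d=d_+,\\[2pt]
\kappa^{-1/(\alpha-1)}\Phi_0(x), & d_-<d<d_+,\\[2pt]
\kappa^{-1/(\alpha-1)}\Phi_\Lambda(x)\ \text{ with }\Lambda=\kappa^{1/(\alpha-1)}M_K, & d=d_-,\ \gamma>2,\\[2pt]
\left(\frac{(\alpha-1)I_-}{\alpha\kappa}\log|x|\right)^{1/(\alpha-1)}\theta(x)^{1/\alpha}, & d=d_-,\ \gamma<2,\\[2pt]
\left(M_K\,\theta(x)/\kappa\right)^{1/\alpha}, & d<d_-.
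\end{cases}
\]
For $\gamma>2$, the second and third lines become
\[
u(x)\sim\left((\alpha-1)^2\kappa\,|x|_Q^2\log|x|\right)^{-\frac1{\alpha-1}}
\qquad\text{and}\qquad
u(x)\sim\left(\frac{b(b+2-d)}{2\kappa\,|x|_Q^2}\right)^{\frac1{\alpha-1}},
\]
which agree with \eqref{classical} when $\alpha=2$. If $\gamma<2$ and $a$ is constant, then $\cL=-c_0(-\Delta)^{\gamma/2}$ for some $c_0>0$. The classical formula for the fractional Laplacian of a power then gives
\[
\Phi_0(z)=\left(\frac{c_0\,2^\gamma\,\Gamma(\frac{b+\gamma}2)\Gamma(\frac{d-b}2)}{\Gamma(\frac b2)\,|\Gamma(\frac{d-b-\gamma}2)|}\right)^{\frac1{\alpha-1}}|z|^{-b}.
\]

The dimension $d_-$ has no counterpart in \eqref{classical}, and it can matter even when all variances are finite. For $d=1$ and $2<\gamma<3$, for example, $u(x)$ is then of order $|x|^{-(1+\gamma)/2}$ and not $|x|^{-2}$. The two thresholds also govern the number $Z(x)$ of particles that visit $x$.

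\begin{cor}\label{visits}
Condition on $Z(x)\ge1$ and let $|x|\to\infty$. In case {\rm(i)} with \eqref{test1}, and in case {\rm(iii)} with \eqref{test2}, $Z(x)$ converges in law to a finite random variable. In the rest of cases {\rm(i)}--{\rm(iii)}, $Z(x)\to\infty$ in probability.
\end{cor}

Our method comes from \cite{HJRS}, which builds on \cite{LS15}. There the unknown probability is written as a Feynman-Kac functional whose potential depends on that same probability. The formula gives compactness after rescaling, and uniqueness for the limiting equation identifies every subsequential limit. A last step turns this information on ratios into an asymptotic formula.

That argument uses the monotonicity of a tail function, a negligible overshoot, and an ordinary differential equation in the limit. None of these is available here. We replace monotonicity by comparison with weighted Green functions, and we prove uniqueness for \eqref{PDE} by a maximum principle. The overshoot is kept: it produces the term $\Lambda J$ in \eqref{PDE}, and it dominates below $d_-$. The natural length at $x$ is $(u(x)/\psi(u(x)))^{1/\nu}$, the analogue of the scale used in \cite{HJRS}. Cases (i), (ii) and (iii) are those in which this length is much larger than, comparable to, and much smaller than $|x|$.

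There are parallels in analysis. The decay of solutions of $\Delta u=u^\alpha$ was described by V\'eron \cite{Ver}. Singular solutions of the fractional equation, and the role of the exponents $1+\gamma/d$ and $d/(d-\gamma)$, are studied in \cite{CV}. Related decay regimes for a fractional Thomas--Fermi equation appear in \cite{Gre}. We do not use these results.

Case (i) for light-tailed steps in the transient regime overlaps with \cite{Zhu1,Aur}. Our pointwise condition \eqref{H2} is of a different type from the moment conditions in the papers behind \eqref{classical}. We do not treat $\alpha=1$, $\gamma=2$, or slowly varying factors in $\theta$.

Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means that a ratio stays between two such constants. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT} freely.

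\section{Preliminaries}

Define
\[
LF(x):=\sum_y\theta(y)\left(F(x-y)-F(x)\right),\qquad L^*F(x):=\sum_y\theta(y)\left(F(x+y)-F(x)\right).
\]
Let $\xi$ be the walk started at $0$ that jumps at rate one with law $\theta$, and put $P_t(x):=\P(\xi_t=x)$. Then $\partial_tP_t=LP_t$. Let $\Pi_x$ be the law of $\widetilde\xi_t:=x-\xi_t$, whose generator is $L$.

Our assumptions imply that $t^{-1/\nu}\xi_t$ converges in law to the density $q_1$, which is bounded, continuous and positive. An irreducible walk in continuous time has no periodicity, so the local limit theorem \cite{Rva} gives
\begin{equation}\label{LLT}
\lim_{t\to\infty}\sup_{x\in\Z^d}\left|t^{d/\nu}P_t(x)-q_1(t^{-1/\nu}x)\right|=0.
\end{equation}
In particular, $\sup_xP_t(x)\le Ct^{-d/\nu}$ for all $t>0$.

\subsection{Estimates for the random walk}

The first two lemmas are of a standard type; compare \cite{Pru,Ber}. We prove the forms that we need.

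\begin{lemma}\label{test}
Let $\zeta\in C_c^\infty(\R^d)$ and $\zeta_r(x):=\zeta(x/r)$ for $r\ge1$.
\begin{enumerate}
\item[\rm(a)] As $r\to\infty$, $r^\nu L^*\zeta_r(x)-\cL^*\zeta(x/r)\to0$ uniformly in $x$. Moreover,
\[
r^\nu\left(|L\zeta_r(x)|+|L^*\zeta_r(x)|\right)\le C(1+|x|/r)^{-d-\nu}.
\]
\item[\rm(b)] If $\zeta$ vanishes on $\{|z|\le2\delta\}$, then $r^\gamma|L^*\zeta_r(x)|\le C$ for $|x|\le\delta r$, and $r^\gamma L^*\zeta_r(x)\to\int J\zeta$ for each fixed $x$.
\item[\rm(c)] We have $\P(\sup_{s\le t}|\xi_s|\ge r)\le Ctr^{-\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma>2$, the convergence in (a) follows from Taylor's formula, the centering and dominated convergence. For $\gamma<2$, subtract the linear term if $\gamma>1$, or pair $y$ with $-y$ if $\gamma=1$. The steps with $|y|\le\eta r$ then contribute $O(\eta^{1-\gamma})$ if $\gamma<1$, and $O(\eta^{2-\gamma})$ otherwise. The other steps form a Riemann sum. The same argument applies to $L$.

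If $\zeta(x/r)=0$, then $L^*\zeta_r(x)=\sum_y\theta(y-x)\zeta(y/r)$, a sum with $O(r^d)$ non-zero terms. With \eqref{H2}, this gives the decay in (a), and also (b).

For (c), take $\zeta$ supported in the open unit ball with $0\le\zeta\le1=\zeta(0)$. Apply Dynkin's formula to $\zeta_r$, stopping at time $t$ or on leaving $\{|y|<r\}$.
\end{proof}

\begin{lemma}\label{kernel}
For each $j\ge1$ and all large $r=|x|$,
\[
P_t(x)\le C_j\left(tr^{-d-\gamma}+r^{-d}(t/r^\nu)^j\right),\qquad0<t\le r^\nu .
\]
If $a>0$, then $P_t(x)\ge ctr^{-d-\gamma}$ for $0<t\le cr^\nu$.
\end{lemma}

\begin{proof}
Fix an integer $i\ge j+d/\nu$ and put $\eta=1/(4i)$. The probability that $\xi_t=x$ and some jump has length at least $\eta r$ is at most
\[
t\sum_{|y|\ge\eta r}\theta(y)P_t(x-y)\le Ctr^{-d-\gamma}.
\]
Suppose that $\xi_t=x$ and all jumps are shorter than $\eta r$. During one half of $[0,t]$ the displacement is at least $r/2$. In that half, the walk must complete $i$ successive displacements of length at least $\eta r$, because each of them is shorter than $2\eta r$. By Lemma \ref{test}(c) and the strong Markov property, this has probability at most $(Ctr^{-\nu})^i$. The other half is independent and contributes a factor $\sup_yP_{t/2}(y)\le Ct^{-d/\nu}$. This proves the upper bound.

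For the lower bound, keep the paths with exactly one jump of length at least $r/2$. The jumps shorter than $r/2$ are independent of the longer ones, so
\[
P_t(x)\ge t\,\P\Big(\sup_{s\le t}|\xi_s|<r/4\Big)\min_{|y|\le r/4}\theta(x-y).
\]
Now apply Lemma \ref{test}(c) and \eqref{H2}.
\end{proof}

Let $h$ be positive and continuous on $[0,\infty)$, and regularly varying at infinity with index less than $d/\nu-1$. With $r=|x|$, define
\[
G_h(x):=\int_0^\infty h(t)P_t(x)\dd t,\qquad E_1(h):=r^{\nu-d}h(r^\nu),\qquad E_2(h):=r^{-d-\gamma}\int_0^{r^\nu}t\,h(t)\dd t .
\]
If the index of $h$ exceeds $-2$, then $E_2(h)\asymp r^{\nu-\gamma}E_1(h)$, and so $E_2(h)=O(E_1(h))$.

\begin{lemma}\label{green}
For large $r$,
\[
cE_1(h)\le G_h(x)\le C\left(E_1(h)+E_2(h)\right).
\]
If $a>0$, then also $G_h(x)\ge cE_2(h)$. If $h$ is $C^1$ and $k:=-h'\ge0$, then $LG_h(x)=G_k(x)$ for $x\ne0$.
\end{lemma}

\begin{proof}
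For the upper bound, use $P_t\le Ct^{-d/\nu}$ on $[r^\nu,\infty)$, and Lemma \ref{kernel} with a large $j$ on $(0,r^\nu]$. The first lower bound follows from \eqref{LLT} on $[r^\nu,2r^\nu]$. The second follows from Lemma \ref{kernel} on $(0,cr^\nu]$. Finally, $LG_h=\int_0^\infty h\,\partial_tP_t\dd t$, and we integrate by parts.
\end{proof}

\subsection{Feynman-Kac representation for $u(x)$}

Conditioning on the first generation gives, for $x\notin K$,
\[
1-u(x)=\sum_kp_k\left(1-\theta*u(x)\right)^k,\qquad\text{that is,}\qquad Lu(x)=\psi(\theta*u(x)).
\]
Irreducibility gives $u>0$. Since $\cR$ is finite, $u$ and $\theta*u$ tend to zero at infinity. As $\psi(s)=o(s)$, it follows that $\theta*u\sim u$. Hence
\begin{equation}\label{basic}
0<u\le1,\qquad u(x)\to0\quad\text{and}\quad Lu(x)\sim\psi(u(x))\quad\text{as }|x|\to\infty .
\end{equation}
These are the only properties of $u$ that the proof of Theorem \ref{thm1} uses. Put
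\[
f(x):=\frac{Lu(x)}{u(x)},\qquad m(r):=-\sum_{|x|\le r}Lu(x),\qquad M(r):=\sum_{|x|\le r}u(x).
\]
Note that $M(\infty)=M_K$.

\begin{lemma}\label{FK}
Let $\tau$ be the entrance time of $\widetilde\xi$ into a sufficiently large ball $D$ centered at $0$. For all $t>0$ and $x\notin D$,
\[
u(x)=\Pi_x\left(\exp\left\{-\int_0^{t\wedge\tau}f(\widetilde\xi_s)\dd s\right\}u(\widetilde\xi_{t\wedge\tau})\right).
\]
\end{lemma}

\begin{proof}
By \eqref{basic}, $0\le f\le1$ outside $D$. The process $u(\widetilde\xi_t)-\int_0^t(fu)(\widetilde\xi_s)\dd s$ is a martingale. Integration by parts shows that the expression under $\Pi_x$ is a local martingale in $t$, and it is bounded.
\end{proof}

\subsection{Two slowly varying functions}

Fix $\alpha'\in(1,\alpha)$. Potter's bounds give
\begin{equation}\label{potter}
\psi(\rho s)\ge c\rho^{\alpha'}\psi(s),\qquad s>0,\ \rho\ge1 .
\end{equation}
Since $\psi$ is convex on $[0,1]$, we also have $s\psi'(s)/\psi(s)\to\alpha$ as $s\downarrow0$. Note that
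\begin{equation}\label{exponents}
d\le d_-\quad\Longrightarrow\quad\frac{d+\gamma}{\alpha}\ge d+\gamma-\nu\ge d .
\end{equation}
The first inequality is strict when $d<d_-$, and the second is strict when $\gamma>2$.

\begin{lemma}\label{slow}
If $d\ge d_+$, then $\eps_A(r):=-rA'(r)/A(r)\to0$, and $A(\infty)>0$ if and only if \eqref{test1} holds. If $d\le d_-$, then $\eps_B(r):=rB'(r)/B(r)\to0$, and $B(\infty)<\infty$ if and only if \eqref{test2} holds.
\end{lemma}

\begin{proof}
We have $\eps_A=I_+r^\nu\psi(y)/y$, where $y=Ar^{\nu-d}\to0$. Since $(\alpha-1)(d-\nu)\ge\nu$,
\[
r(\log\eps_A)'=\nu-(\alpha-1+o(1))(d-\nu+\eps_A)\le o(1)-c\,\eps_A .
\]
This forces $\eps_A\to0$.

By \eqref{potter}, $B'\le CB^{1/\alpha'}r^{d-1}\psi^{-1}(r^{-d-\gamma})$. With \eqref{exponents}, this gives $B(r)=r^{o(1)}$. Therefore $Br^{-d-\gamma}\to0$, and
\[
r(\log\eps_B)'=d-\eps_B+\left(\tfrac1\alpha+o(1)\right)(\eps_B-d-\gamma)\le o(1)-c\,\eps_B .
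\]
Hence $\eps_B\to0$.

As $\psi(s)/s$ is increasing and $A\le1\le B$,
\[
-(\log A)'\le I_+r^{d-1}\psi(r^{\nu-d}),\qquad(\log B)'\le I_-r^{d-1}\psi^{-1}(r^{-d-\gamma}).
\]
So each integral test is sufficient. Conversely, if the limit lies in $(0,\infty)$, then integrating \eqref{ODE} gives the corresponding test.
\end{proof}

\section{Proof of the main result}

We refer to the four cases of Theorem \ref{thm1} by their numbers. Define $w$ and $\chi$ as follows.
\[
\begin{array}{c|cccc}
 & \text{(i)} & \text{(ii)} & \text{(iii)} & \text{(iv)}\\ \hline
w(r) & A(r)r^{\nu-d} & v(r) & \psi^{-1}\left(B(r)r^{-d-\gamma}\right) & v(r)+\psi^{-1}(r^{-d-\gamma})\\
\chi & d-\nu & b & (d+\gamma)/\alpha & b
\end{array}
\]
By Lemma \ref{slow}, $w$ is regularly varying with index $-\chi$. Put $N(r):=1+\int_1^rs^{d-1}w(s)\dd s$. We record how $\psi(w)$, $r^{-\nu}w$ and $r^{-d-\gamma}N$ compare.

In case (i), $\psi(w)=I_+^{-1}\eps_A\,r^{-\nu}w$, and in case (ii), $\psi(w)=r^{-\nu}w$. If $\chi<d$, then $N\asymp r^dw$. If $\chi\ge d$ in case (ii), then $N=r^{o(1)}$ and $d+\gamma>b+\nu$. Thus, in cases (i) and (ii),
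\begin{equation}\label{S}
\psi(w(r))+r^{-d-\gamma}N(r)=O\left(r^{-\nu}w(r)\right).
\end{equation}
In case (iii), $N\asymp B$ and $r^dw=I_-^{-1}\eps_BB$. Using this when $\gamma<2$, and \eqref{exponents} when $d<d_-$, we get
\begin{equation}\label{Jump}
r^{-\nu}w(r)=o\left(r^{-d-\gamma}N(r)\right).
\end{equation}
In case (iv), $b>d$, so $N\asymp1$. Also $r^{-\nu}w\le\psi(w)$, because $w\ge v$. It follows that in each of cases (ii)--(iv),
\begin{equation}\label{balance}
\psi(w(r))\asymp r^{-\nu}w(r)+r^{-d-\gamma}N(r).
\end{equation}

\begin{prop}\label{order}
We have $u(x)\asymp w(|x|)$ as $|x|\to\infty$. Consequently $M(r)\asymp N(r)$.
\end{prop}

\begin{proof}
\textbf{Step 1}: We prove a comparison principle. Let $W>0$ tend to zero at infinity. If $LW\le C\psi(W)$ outside a finite set, we claim that $u=O(W)$.

Enlarge the finite set so that $\frac12\psi(u)\le Lu\le2\psi(u)$ outside it. By \eqref{potter}, we can choose $\rho$ so large that $\rho W\ge u$ on this set and $\psi(\rho s)\ge2C\rho\,\psi(s)$ for all $s$. If $u-\rho W$ took a positive value, it would attain its maximum outside the set. At that point,
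\[
0\ge L(u-\rho W)\ge\tfrac12\psi(u)-C\rho\,\psi(W)>\tfrac12\psi(\rho W)-C\rho\,\psi(W)\ge0,
\]
which is impossible. Similarly, if $LW\ge c\psi(W)$ outside a finite set, then $W=O(u)$: consider $\rho W-u$, with $\rho$ so small that $2\psi(\rho s)\le c\rho\,\psi(s)$ for all $s$.

\textbf{Step 2}: Consider case (i). Let $h(t)=A(t^{1/\nu})$ for $t\ge1$, extended to $[0,1]$ so that $k=-h'$ is positive and continuous. Then $E_1(h)=w$ and $E_1(k)=I_+\psi(w)/\nu$. By Lemma \ref{green}, $W=G_h$ satisfies $W\asymp w$ and $LW\ge c\psi(W)$ for large $|x|$. This gives the lower bound on $u$.

If $d=d_+$, then $k$ has index $-1$, so $LW\le C\psi(W)$ as well. If $d>d_+$, then $A(\infty)>0$. In this case take $h\equiv1$ for the upper bound, so that $G_h\asymp w$ and $LG_h=0$ off the origin.

\textbf{Step 3}: In cases (ii)--(iv), we have $d-\nu<\chi<d+\gamma$. Take $k$ positive and continuous with $k(r^\nu)=r^{d-2\nu}w(r)$ for $r\ge1$. Its index is less than $-1$, so $h(t):=\int_t^\infty k(s)\dd s\asymp tk(t)$ as $t\to\infty$, and $E_1(h)\asymp w$. Also $E_2(h)=O(w)$. This is clear if the index of $h$ exceeds $-2$, and otherwise $E_2(h)=r^{-d-\gamma+o(1)}$. Hence $W=G_h\asymp w$.

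Next, $E_1(k)=r^{-\nu}w$ and $E_2(k)\asymp r^{-d-\gamma}N$. By Lemma \ref{green} and \eqref{balance}, $LW\asymp\psi(W)$ for large $|x|$. Here, if $a\equiv0$, we are in case (ii), and $E_1(k)=\psi(w)$ alone gives the lower bound. Step 1 completes the proof.
\end{proof}

In cases (i) and (ii), we call every sequence $r_n\to\infty$ \emph{regular}. In case (iv), we call it regular if $\lambda(r_n)$ has a finite limit $\lambda$; then $w(r_n)\asymp v(r_n)$. The bound \eqref{S} holds along every regular sequence. The function $\lambda(\cdot)$ is slowly varying in case (iv). So a sequence comparable to a regular one is regular, with the same $\lambda$.

\begin{lemma}\label{equi}
If $(|x_n|)$ is regular and $|x_n'-x_n|=o(|x_n|)$, then $u(x_n')/u(x_n)\to1$.
\end{lemma}

\begin{proof}
We drop the index $n$. Fix $\eps\in(0,1)$ and put
\[
r=|x|,\qquad t=\eps r^\nu,\qquad D=\{|y|\le r/2\},\qquad\bar u=u1_{D^c}.
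\]
By Proposition \ref{order} and \eqref{S}, $u\le Cw(r)$ on $\{|y|\ge r/4\}$, and $0\le f\le Cr^{-\nu}$ on $D^c$. Let $z\in\{x,x'\}$, and let $\tau$ be the entrance time into $D$. Lemma \ref{test}(c) gives $\Pi_z(\tau\le t)\le C\eps$.

Apply Lemma \ref{FK} at $z$. The contribution of $\{\tau>t\}$ differs from $\Pi_z(\bar u(\widetilde\xi_t))=P_t*\bar u(z)$ by at most $C\eps w(r)$. On $\{\tau\le t\}$, we distinguish whether or not $|\widetilde\xi_\tau|\le r/4$. Landing there requires a jump of length at least $r/4$. By the compensation formula and \eqref{S},
\[
\Pi_z\left(u(\widetilde\xi_\tau);\,\tau\le t\right)\le C\eps w(r)+t\,M(r/4)\sup_{|y|\ge r/4}\theta(y)\le C\eps w(r).
\]
Therefore, with $C$ independent of $\eps$,
\[
|u(x')-u(x)|\le Cw(r)\Big(\eps+\sum_y|P_t(y+x'-x)-P_t(y)|\Big).
\]
The sum tends to zero by \eqref{LLT} and Scheff\'e's lemma. Since $u(x)\asymp w(r)$ and $\eps$ is arbitrary, the lemma follows.
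\end{proof}

Put $\omega=w$ in case (i), and $\omega=v$ in cases (ii) and (iv). Define
\[
u_r(z):=\frac{u(\lfloor rz\rfloor)}{\omega(r)},\qquad z\in\R^d\setminus\{0\},
\]
where the integer part is taken in each coordinate.

\begin{prop}\label{limit}
Every regular sequence has a subsequence $(r_n)$ along which $u_{r_n}$ converges, locally uniformly on $\R^d\setminus\{0\}$, to a continuous function $\phi$ with $\phi(z)\asymp|z|^{-\chi}$. In case {\rm(i)}, $m(r_n)/A(r_n)$ has a limit $c_*\in(0,\infty)$, and $\phi=c_*g$. In cases {\rm(ii)} and {\rm(iv)}, $\phi$ solves \eqref{PDE} with $\Lambda=0$ and $\Lambda=\lambda M(\infty)$ respectively.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{order}, Lemma \ref{equi} and the Arzel\`a--Ascoli argument. Write $r=r_n$. For $\zeta\in C_c^\infty(\R^d)$, summation by parts gives
\begin{equation}\label{weak}
r^{-d}\sum_x\frac{u(x)}{\omega(r)}\,r^\nu L^*\zeta_r(x)=\frac{r^{\nu-d}}{\omega(r)}\sum_xLu(x)\,\zeta(x/r).
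\end{equation}

\textbf{Step 1}: We find the limit of the left side. By Lemma \ref{test}(a), the terms with $\delta r<|x|\le r/\delta$ converge to the integral of $\phi\,\cL^*\zeta$ over $\{\delta<|z|\le1/\delta\}$. The terms with $|x|>r/\delta$ contribute $O(\delta^\nu)$.

If $\chi<d$, the remaining terms contribute at most $Cr^{-d}N(\delta r)/\omega(r)$, whose upper limit is $O(\delta^{d-\chi})$. So the left side converges to $\int\phi\,\cL^*\zeta$.

If $\chi\ge d$, then $\gamma>2$, and we are in case (ii) or (iv). We then only consider $\zeta$ vanishing near $0$, so that $\cL^*\zeta$ also vanishes near $0$. For small $\delta$, the remaining terms sum to
\[
\lambda(r)\sum_{|x|\le\delta r}u(x)\,r^\gamma L^*\zeta_r(x).
\]
We apply Lemma \ref{test}(b). In case (ii) this expression tends to $0$, since $\lambda(\cdot)$ has negative index and $M(r)=r^{o(1)}$. In case (iv) it tends to $\lambda M(\infty)\int J\zeta$, by dominated convergence.

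\textbf{Step 2}: In cases (ii) and (iv), let $\zeta$ vanish near $0$. We have $r^\nu/v(r)=1/\psi(v(r))$. So by \eqref{basic} and \eqref{H1}, the right side of \eqref{weak} converges to $\int\phi^\alpha\zeta$. With Step 1, this proves \eqref{PDE}.

\textbf{Step 3}: In case (i), let $\zeta\in C_c^\infty(\R^d)$ be arbitrary. For large $|x|$,
\begin{equation}\label{source}
0\le Lu(x)\le C|x|^{-d}\eps_A(|x|)A(|x|).
\end{equation}
The function $\zeta(x/r)-\zeta(0)1_{\{|x|\le r\}}$ is $O(|x|/r)$ and vanishes for $|x|>Cr$. Since $\eps_A\to0$ and $A$ is slowly varying,
\[
\sum_xLu(x)\zeta(x/r)=-\zeta(0)m(r)+O\left(\frac1r+\frac1r\int_1^{Cr}\eps_A(s)A(s)\dd s\right)=-\zeta(0)m(r)+o(A(r)).
\]
The prefactor on the right of \eqref{weak} is $1/A(r)$. Hence $m(r)/A(r)$ has a finite limit $c_*$, and $\int\phi\,\cL^*\zeta=-c_*\zeta(0)$ for all $\zeta$. In other words, $\cL(\phi-c_*g)=0$ in all of $\R^d$.

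Let $V$ be a mollification of $\phi-c_*g$. It is smooth, it vanishes at infinity together with its derivatives, and $\cL V=0$. Thus $V=q_t*V$ for all $t$, and letting $t\to\infty$ gives $V=0$. Therefore $\phi=c_*g$, and $c_*>0$ because $\phi>0$.
\end{proof}

\begin{lemma}\label{unique}
Let $\Lambda\ge0$, and assume $b<d$ if $\gamma<2$. Let $\phi_1$ and $\phi_2$ be positive continuous solutions of \eqref{PDE}, both bounded by $C|z|^{-b}$. If $\phi_1/\phi_2$ attains its supremum, then $\phi_1\le\phi_2$. In particular, there is at most one positive continuous solution that is homogeneous of degree $-b$.
\end{lemma}

\begin{proof}
Suppose that the supremum $\mu$ exceeds $1$ and is attained at $z_0$. Then $V:=\mu\phi_2-\phi_1$ is non-negative, $V(z_0)=0$, and
\[
\cL V=\mu\phi_2^\alpha-\phi_1^\alpha-(\mu-1)\Lambda J .
\]
The right side is continuous, and at $z_0$ it is at most $(\mu-\mu^\alpha)\phi_2(z_0)^\alpha<0$. Hence there are $c>0$ and a small open ball $U$ around $z_0$ on which all sufficiently fine mollifications $V_\eps\ge0$ of $V$ satisfy $\cL V_\eps\le-c$. For $\gamma>2$, we only need to mollify near $U$.

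Choose $0\le\zeta\in C_c^\infty(U)$ with $\zeta(z_0)>0$ and $|\cL\zeta|<c$. If $V_\eps-\zeta$ took a negative value, it would attain its minimum in $U$. There $\cL(V_\eps-\zeta)\ge0$, which is a contradiction. So $V_\eps(z_0)\ge\zeta(z_0)$. Letting $\eps\downarrow0$ contradicts $V(z_0)=0$.

For two homogeneous solutions, the ratio attains its supremum on $S$, which gives the last assertion.
\end{proof}

\begin{cor}\label{profile}
In cases {\rm(ii)} and {\rm(iv)}, let $(r_n)$ be regular and let $\Lambda$ be as in Proposition \ref{limit}. Then $\Phi_\Lambda$ exists, and $u_{r_n}\to\Phi_\Lambda$ locally uniformly on $\R^d\setminus\{0\}$.
\end{cor}

\begin{proof}
Let $\cS$ be the set of limits of $u_r$ along all regular sequences, restricted in case (iv) to those with the given $\lambda$. Replacing $r_n$ by $sr_n$ shows that $\cS$ is invariant under $\phi\mapsto s^b\phi(s\,\cdot)$ for every $s>0$.

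The set $\cS$ is also compact for local uniform convergence. Indeed, given $\phi_j\in\cS$, choose $s_j\ge j$ with $|u_{s_j}-\phi_j|\le1/j$ on $\{1/j\le|z|\le j\}$, and with $|\lambda(s_j)-\lambda|\le1/j$ in case (iv). Then apply Proposition \ref{limit} to $(s_j)$.

Consequently
\[
\mu:=\sup\left\{\phi_1(z)/\phi_2(z):\ \phi_1,\phi_2\in\cS,\ |z|=1\right\}
\]
is attained. By scale invariance, the maximizing pair satisfies $\phi_1\le\mu\phi_2$ everywhere. Lemma \ref{unique} gives $\mu\le1$. Using scale invariance again, $\cS$ has a single element, and that element is homogeneous of degree $-b$.
\end{proof}

It remains to treat the situation in which jumps towards the origin dominate.

\begin{prop}\label{bigjump}
Let $r=|x|\to\infty$ in case {\rm(iii)}, or in case {\rm(iv)} along a sequence with $\lambda(r)\to\infty$. Then
\[
\psi(u(x))\sim J(x)M(r).
\]
\end{prop}

\begin{proof}
We first check that \eqref{Jump} holds in case (iv) too. There $w/v\to\infty$ along the sequence, so $r^{-\nu}w=o(\psi(w))$, and \eqref{balance} applies. Also, in both cases,
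\begin{equation}\label{Mslow}
M(\eta r)\sim M(r)\qquad\text{for each }\eta\in(0,1),
\end{equation}
because $M(r)-M(\eta r)=O(r^dw(r))=o(N(r))$.

Fix $\delta\in(0,1/4)$. Put $\bar u=u1_{\{|y|>r/2\}}$ and $H=\sup\bar u\le Cw(r)$. By \eqref{H2}, \eqref{Mslow} and the continuity of $a$, uniformly for $|x'-x|\le\delta r$,
\begin{equation}\label{split}
Lu(x')=L\bar u(x')+\sum_{|y|\le r/2}\theta(x'-y)u(y)=L\bar u(x')+(1+o(1))J(x')M(r).
\end{equation}
Choose a smooth $\zeta$ supported in $\{|z|\le\delta\}$ with $0\le\zeta\le1=\zeta(0)$, and put $F(y)=H\zeta((y-x)/r)$. By Lemma \ref{test}(a) and \eqref{Jump},
\[
\sup|LF|=O\left(r^{-\nu}w(r)\right)=o\left(r^{-d-\gamma}M(r)\right).
\]

The function $\bar u+F$ exceeds $H$ at $x$, and is at most $H$ where $F=0$. So it attains its maximum at a point $x'$ with $|x'-x|\le\delta r$. At this point $u(x')\ge u(x)$ and $L\bar u(x')\le-LF(x')$. Now \eqref{basic} and \eqref{split} give
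\[
\psi(u(x))\le\psi(u(x'))\le(1+o(1))J(x')M(r).
\]
Likewise, $\bar u-2F$ is negative at $x$ and non-negative where $F=0$. At a point $x''$ of minimum, we have $|x''-x|\le\delta r$, $u(x'')\le u(x)$ and $L\bar u(x'')\ge2LF(x'')$. Hence
\[
\psi(u(x))\ge(1+o(1))J(x'')M(r).
\]
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Case (ii) is Corollary \ref{profile}, applied with $r_n=|x_n|$ at the points $x_n/|x_n|$. In case (iv), $M_K<\infty$ by Proposition \ref{order}, and the conclusions are Corollary \ref{profile} and Proposition \ref{bigjump}. In the other two cases we must still determine $m$ and $M$.

\textbf{Step 1}: We need an elementary fact. Let $(y_n)$ be bounded, with
\begin{equation}\label{rec}
y_{n+1}-y_n=\eps_n\left(R(y_n)+o(1)\right),\qquad0<\eps_n\to0,\qquad\sum_n\eps_n=\infty,
\end{equation}
where $R$ is continuous and $yR(y)<0$ for $y\ne0$. Then $y_n\to0$.

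To see this, fix $\delta>0$. For large $n$, the sequence moves towards $0$ by at least $c\,\eps_n$ whenever $|y_n|\ge\delta$, and its steps tend to zero. So it enters $[-\delta,\delta]$ and afterwards stays in $[-2\delta,2\delta]$.

\textbf{Step 2}: Consider case (i). Proposition \ref{limit} applies to every sequence, so
\[
m(r)\asymp A(r),\qquad u(x)\sim m(|x|)g(x).
\]
Also, $m$ is eventually non-increasing. If \eqref{test1} holds, then $A(\infty)>0$, and the assertion holds with $C_K=m(\infty)=-\sum_xLu(x)$.

Otherwise $d=d_+$ and $A(\infty)=0$. By \eqref{source}, $m(sr)\sim m(r)$ uniformly in $s\in[1,\ee]$. Since $g^\alpha$ is homogeneous of degree $-d$,
\[
m(r)-m(\ee r)\sim\sum_{r<|x|\le\ee r}\psi\left(m(r)g(x)\right)\sim I_+r^d\psi\left(m(r)r^{\nu-d}\right)\sim\eps_A(r)\,m(r)\left(\frac{m(r)}{A(r)}\right)^{\alpha-1}.
\]
The function $\eps_A$ is slowly varying here, so $\log A(r)-\log A(\ee r)\sim\eps_A(r)$. It follows that $y_n=\log(m(\ee^n)/A(\ee^n))$ satisfies \eqref{rec} with
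\[
\eps_n=\eps_A(\ee^n),\qquad R(y)=1-\ee^{(\alpha-1)y}.
\]
The series $\sum\eps_n$ diverges because $A(\infty)=0$. Hence $m(r)\sim A(r)$.

\textbf{Step 3}: Consider case (iii). We know that $M(r)\asymp B(r)$ and $\psi(u(x))\sim\theta(x)M(|x|)$. If \eqref{test2} holds, then $M(r)\to M_K<\infty$, and we are done.

Otherwise $B(\infty)=\infty$, and $(d+\gamma)/\alpha=d$ by \eqref{exponents}. So $J^{1/\alpha}$ is homogeneous of degree $-d$. By Proposition \ref{bigjump} and \eqref{Mslow},
\[
M(\ee r)-M(r)\sim I_-r^d\psi^{-1}\left(M(r)r^{-d-\gamma}\right)\sim\eps_B(r)\,M(r)\left(\frac{M(r)}{B(r)}\right)^{\frac1\alpha-1}.
\]
As in Step 2, $y_n=\log(M(\ee^n)/B(\ee^n))$ satisfies \eqref{rec}, now with
\[
\eps_n=\eps_B(\ee^n),\qquad R(y)=\ee^{(1/\alpha-1)y}-1 .
\]
Hence $M(r)\sim B(r)$, and the theorem is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{visits}}]
Take $K=\{0\}$. For $s>0$, let $u^{(s)}(x):=1-\E(\ee^{-sZ(x)})$. Off the origin, $u^{(s)}$ satisfies the same equation as $u$, and $0<u^{(s)}\le u$. So it satisfies \eqref{basic}, and the proof above applies to it. Moreover,
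\[
\E\left(\ee^{-sZ(x)}\,\big|\,Z(x)\ge1\right)=1-\frac{u^{(s)}(x)}{u(x)} .
\]
In case (i) with \eqref{test1}, the ratio $u^{(s)}/u$ converges. Its limit is $O(s)$, because
\[
u^{(s)}(x)\le s\,\E Z(x)=s\int_0^\infty P_t(x)\dd t\le Csg(x).
\]
In case (iii) with \eqref{test2}, the ratio converges to $\left(\sum_yu^{(s)}(y)/M_K\right)^{1/\alpha}$. This tends to $0$ as $s\downarrow0$, by dominated convergence. In both situations, the continuity theorem for Laplace transforms gives convergence in law to a finite limit.

In the remaining situations, the asymptotic formula is the same for all functions satisfying \eqref{basic}. The ratio then tends to $1$ for every $s>0$, so $Z(x)\to\infty$ in conditional probability.
\end{proof}

\end{document}
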